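\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Waldron-Yin obstruction]{A short proof of the Waldron-Yin obstruction to Yang-Mills bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Waldron and Yin showed that when Yang-Mills connections on a four-manifold bubble over an unobstructed anti-self-dual limit, every infinitesimal deformation of the limit constrains the self-dual curvature of the bubble at infinity. We prove their theorem, under the same hypotheses, without expanding the curvature on the neck. Instead we follow a single flux integral from one end of the neck to the other. The tools are a scalar maximum principle and Stokes's theorem.
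\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a closed, oriented Riemannian four-manifold $(M,g)$ and a metric vector bundle $E\to M$ with compact structure group $G$. A connection $A$ on $E$ is Yang-Mills if $D_A^*F_A=0$. By the Bianchi identity, this is equivalent to
\begin{equation}\label{YM}
D_AF_A^+=0=D_AF_A^-,
\end{equation}
where $F_A^+$ and $F_A^-$ are the self-dual (SD) and anti-self-dual (ASD) parts of the curvature. By Uhlenbeck's theorems \cite{U1,U2}, a sequence of Yang-Mills connections with bounded energy has a subsequence that converges modulo gauge off a finite set. The remaining energy is carried by finitely many Yang-Mills connections on $S^4$, the bubbles.

The limit and the bubbles cannot be prescribed independently. Yin \cite{Y} found relations between their curvatures when $g$ is conformally flat near the bubble point, and Gauvrit \cite{G} extended these to general metrics. Such relations come from the symmetries of the equation. For an unobstructed ASD limit, Waldron and Yin \cite{WY} obtained one relation for \emph{every} infinitesimal deformation, and applied their method to the low energy levels of $\mathrm{SU}(2)$ Yang-Mills connections on $S^4$.

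All three papers depend on an asymptotic expansion of the connection or its curvature on the neck between the limit and the bubble. The purpose of this note is to prove the main theorem of \cite{WY} using only upper bounds for the curvature on the neck.

\subsection{Statement of the result}\label{sub:statement}
Let $A_k$ be a bubble-tree convergent sequence of Yang-Mills connections on $E$, with curvatures $F_k$, bubbling set $S$, and Uhlenbeck limit $A_\infty$ on $E_\infty\to M$. Fix $z\in S$ and identify $T_zM$ with $\R^4$. Let $A_b$ be the outermost bubble at $z$, a possibly flat connection on $E_b\to\R^4\cup\{\infty\}$, and let $x_k\to z$ and $\lambda_k\to0$ be its centers and scales. We identify $T_{x_k}M$ with $T_zM$ by parallel transport and put $\varphi_k(y)=\exp_{x_k}(\lambda_ky)$.

We use the following standard properties of bubble-tree convergence (see \cite{U1,U2,T}, and \cite[\S\S1, 3]{WY} for the present setting).

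\begin{itemize}
\item[(B1)] There are $G$-bundle maps $\rho_k$ with $\rho_k(A_k)\to A_\infty$ in $C^\infty_{loc}(M\setminus S)$.
\item[(B2)] There are $G$-bundle maps $\rho'_k$ with $\rho'_k(\varphi_k^*A_k)\to A_b$ in $C^\infty_{loc}$ off a finite subset of $\R^4$.
\item[(B3)] The limit and the bubbles account for all of the energy. In particular, since $A_b$ is outermost,
\[
\lim_{\delta\to0}\limsup_{k\to\infty}\int_{B_\delta(x_k)\setminus B_{\lambda_k/\delta}(x_k)}|F_k|^2\,dV=0.
\]
\end{itemize}

The \emph{attaching map} $\hat\rho:(E_b)_\infty\to(E_\infty)_z$ is the limit of parallel transport across the neck. To be precise, fix a unit vector $v\in\R^4$ and let $e_k$ be an $A_k$-parallel $G$-frame along the geodesic $t\mapsto\exp_{x_k}(tv)$. Along a subsequence, $\rho_k(e_k)$ converges to an $A_\infty$-parallel frame $e_\infty$ along $\exp_z(tv)$ for small $t>0$. Likewise, $\rho'_k(\varphi_k^*e_k)$ converges to an $A_b$-parallel frame $e_b$ along $tv$ for large $t$. These frames extend to $z$ and $\infty$ respectively, and $\hat\rho$ takes $e_b(\infty)$ to $e_\infty(z)$.

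The inversion $\iota(x)=x/|x|^2$ reverses orientation, so $\iota^*(F^+_{A_b})$ is an ASD form, smooth at the origin. Applying $\hat\rho$ to its value there gives an element
\[
\hat\rho\big(F^+_{A_b}(\infty)\big)\in\Lambda^{2,-}T_z^*M\otimes(\g_{E_\infty})_z.
\]
Finally, $H^{2,+}_{A_\infty}$ denotes the cokernel of $D^+_{A_\infty}:\Omega^1(\g_{E_\infty})\to\Omega^{2,+}(\g_{E_\infty})$.

\begin{thm}[{Waldron-Yin \cite[Theorem 1.1]{WY}}]\label{thm:main}
Suppose that $A_\infty$ is ASD with $H^{2,+}_{A_\infty}=0$, and that every bubble over $S\setminus\{z\}$ is ASD. Then
\[
\Big\la\hat\rho\big(F^+_{A_b}(\infty)\big),\,\big(D^-_{A_\infty}a\big)(z)\Big\ra=0
\qquad\text{for all }a\in\ker D^+_{A_\infty}.
\]
The same holds with SD and ASD interchanged.
\end{thm}

As in \cite{WY}, the metric, the group and the bubbles over $z$ are arbitrary. The last sentence of the theorem follows from the rest by reversing the orientation of $M$.

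\subsection{Outline of the argument}
After an infinitesimal gauge transformation, $a$ agrees to first order at $z$ with a linear 1-form $\theta$ whose differential is $(D^-_{A_\infty}a)(z)$. We study the flux
\[
J_k(r)=\lambda_k^{-2}\int_{\partial B_r(x_k)}\la F_k^+\wedge\theta\ra .
\]
At the inner end of the neck, it is close to a fixed nonzero multiple of the pairing in Theorem \ref{thm:main}. At the outer end it is close to zero, by Stokes's theorem on the rest of $M$. In between it is nearly constant, because $F_k^+$ is covariantly closed and self-dual while $d\theta$ is anti-self-dual. We prove the required curvature bound in \S\ref{sec:decay}, estimate the variation of the flux in \S\ref{sec:flux}, and evaluate the two ends in \S\ref{sec:proof}.

Three ideas are taken from \cite{WY}: pairing $F_k^+$ with $a$ in Stokes's theorem, using $H^{2,+}_{A_\infty}=0$ to show that $F_k^+=O(\lambda_k^2)$ away from $z$, and the evaluation of the model integral in \eqref{inner}. No lemma of that paper is assumed. Besides (B1)-(B3) and linear elliptic estimates, we quote only the Bochner formula \eqref{bochner} and the mean value inequality \eqref{epsreg}.

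\section{Curvature estimate on an annulus}\label{sec:decay}

In this section and the next, $r$ is the distance from a point of $M$, and $\Delta=-d^*d$. All constants, including a small radius $r_0\le1$, depend only on $(M,g)$ and $G$.

Let $A$ be Yang-Mills and let $\omega$ be either $F_A^+$ or $F_A^-$. Since $\Lambda^{2,+}$ and $\Lambda^{2,-}$ commute in $\mathfrak{so}(4)$, the Bochner formula \cite{BL} has the form $\nabla^*\nabla\omega=\mathrm{Rm}\,\#\,\omega+\omega\,\#\,\omega$. Hence, for some $K>0$,
\begin{equation}\label{bochner}
\tfrac12\Delta|\omega|^2\ge|\nabla\omega|^2-2K\big(|\omega|^2+|\omega|^3\big).
\end{equation}
The mean value inequality for nonnegative functions $h$ with $\Delta h\ge-4K(h+h^{3/2})$ (see \cite{U2} or \cite[Theorem 2.1 and Remark 2.2]{W}) then provides $\eps_0>0$ such that, for $s\le r_0$,
\begin{equation}\label{epsreg}
\|\omega\|_{L^2(B_s(x))}\le\eps_0\quad\Longrightarrow\quad|\omega(x)|\le Cs^{-2}\|\omega\|_{L^2(B_s(x))}.
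\end{equation}

The decay estimate below, and its derivation from an improved Kato inequality, go back to R\aa de \cite{R} and Groisser-Parker \cite{GP}. We give a complete proof, in which a cubic correction makes the differential inequality linear.

\begin{lemma}\label{lem:kato}
Wherever it is positive, $u=|\omega|^{1/2}$ satisfies $\Delta u\ge-K(u+u^3)$.
\end{lemma}

\begin{proof}
At a given point, take an orthonormal basis, indexed by $0,\dots,3$, such that the gradient of $|\omega|$ is a multiple of the first vector. Orient it so that $\omega$ is self-dual. The equation $D_A\omega=0$ gives
\[
\nabla_0\omega_{01}=\nabla_0\omega_{23}=\nabla_2\omega_{03}-\nabla_3\omega_{02},
\]
together with the cyclic permutations in $1,2,3$. Squaring and summing, we find $|\nabla_0\omega|^2\le2\sum_{i\ge1}|\nabla_i\omega|^2$. Therefore
\[
|\nabla\omega|^2\ge\tfrac32|\nabla_0\omega|^2\ge\tfrac32\big|d|\omega|\big|^2=6u^2|du|^2 .
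\]
The left side of \eqref{bochner} equals $2u^3\Delta u+6u^2|du|^2$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:decay}
Put $\eta=1/(6K)$ and let $0<r_1<r_2\le r_0$. If $r^2|\omega|\le\eta$ on the annulus $\{r_1\le r\le r_2\}$, then on this annulus
\[
|\omega|\le C\Big(\frac{r_1^2}{r^4}+\max_{r=r_2}|\omega|\Big).
\]
\end{prop}

\begin{proof}
We have $\Delta r=3/r+O(r)$, so we may assume that $\Delta r^2\ge7$. Where $u>0$,
\[
\Delta(r^2u^3)=(\Delta r^2-6)u^3+6u\,|d(ru)|^2+3r^2u^2\Delta u\ge u^3+3r^2u^2\Delta u.
\]
Set $U=u+2Kr^2u^3$. Since $6Kr^2u^2\le1$, we have $u\le U\le2u$, and Lemma \ref{lem:kato} gives
\[
\Delta U\ge(1+6Kr^2u^2)\Delta u+2Ku^3\ge-2K(u+u^3)+2Ku^3\ge-2KU.
\]
Thus $LU\ge0$ wherever $U>0$, for $L=\Delta+2K$. On the other hand,
\[
L(r^{-2}+r^{-1})=-r^{-3}+O(r^{-2}),\qquad L(2-r)=-3r^{-1}+O(1).
\]
If $r_0$ is small, the positive function
\[
w=2\sqrt\eta\,r_1\,(r^{-2}+r^{-1})+2(2-r)\max_{r=r_2}u
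\]
therefore satisfies $Lw<0$, and $w\ge U$ on both boundary spheres. Suppose that $\mu=\max(U/w)>1$. Then $U-\mu w$ attains its maximum value $0$ at an interior point, where $U>0$. At that point $0\ge\Delta(U-\mu w)=L(U-\mu w)>0$, which is absurd. So $u\le U\le w$, and we square this inequality.
\end{proof}

\section{The flux across an annulus}\label{sec:flux}

We work in normal coordinates $x\in\R^4$, with $S^3_r=\{|x|=r\}$. Let $A$ be a connection over an annulus, and suppose given an $A$-parallel frame along the ray $\R_+v$. Extend the frame over each $S^3_r$ by parallel transport along the meridians issuing from $rv$. We call this the \emph{meridian gauge}. It is the exponential gauge on each sphere, as in \cite{U2}. It is undefined on the opposite ray, but this will not affect our integrals.

\begin{rmk}\label{rmk:radial}
Suppose that $A$ is smooth across the origin, and take the radial gauge that agrees with the given frame along $\R_+v$. In that gauge the connection form is $O(r)$, while the meridians have length $\pi r$. The two gauges therefore differ by $1+O(r^2)$. By inversion, if $A$ is smooth across $\infty$, the meridian gauge and the radial gauge from $\infty$ differ by $1+O(r^{-2})$.
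\end{rmk}

Let $\sigma=\frac12\sigma_{ij}\,dx^i\wedge dx^j$ be a constant $\g$-valued 2-form, ASD for the Euclidean metric, and put
\begin{equation}\label{theta}
\theta=\tfrac12\sigma_{ij}\,x^i\,dx^j,\qquad\text{so that}\quad d\theta=\sigma.
\end{equation}
We write $\la\,\cdot\wedge\cdot\,\ra$ for the wedge product combined with the invariant inner product on $\g$.

\begin{prop}\label{prop:flux}
Let $A$ be Yang-Mills on $\{r_1\le r\le r_2\}$, where $r_2\le r_0$. In the meridian gauge, put
\[
I(r)=\int_{S^3_r}\la F_A^+\wedge\theta\ra,\qquad f(r)=\max_{S^3_r}|F_A|,\qquad f^+(r)=\max_{S^3_r}|F_A^+|.
\]
Then
\[
|I(r_2)-I(r_1)|\le C|\sigma|\int_{r_1}^{r_2}f^+(1+f)\,r^5\,dr.
\]
\end{prop}

\begin{proof}
Let $S^2$ be the unit sphere of $v^\perp$. Give $Q=[\log r_1,\log r_2]\times[0,\pi]\times S^2$ the product metric, and pull back by the polar coordinate map
\[
\Phi(t,\phi,p)=e^t(v\cos\phi+p\sin\phi),
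\]
which satisfies $|d\Phi|\le Cr$ with $r=e^t$. The meridian gauge is a smooth trivialization of $\Phi^*E$ over all of $Q$. Its connection form $\alpha$ has no $d\phi$ component and vanishes at $\phi=0$. Hence $\partial_\phi\alpha=(\Phi^*F_A)(\partial_\phi,\cdot\,)$, and integration in $\phi$ gives $|\alpha|\le Cr^2f$.

By \eqref{YM},
\[
d\la\Phi^*F_A^+\wedge\Phi^*\theta\ra=\la\Phi^*F_A^+\wedge\Phi^*\sigma\ra+\la\Phi^*F_A^+\wedge[\alpha\wedge\Phi^*\theta]\ra .
\]
The first term on the right involves only the $g$-self-dual part of $\sigma$, which is $O(r^2|\sigma|)$ because $g_{ij}=\delta_{ij}+O(r^2)$. So this term is at most $C|\sigma|r^6f^+$. The second is at most $C|\sigma|r^6f^+f$. Now apply Stokes's theorem on $Q$. The faces $\phi=0$ and $\phi=\pi$ contribute nothing, since $\Phi$ maps them to curves, and the other two faces give $I(r_2)-I(r_1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

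We pass to subsequences freely and take $k$ large. Constants may now depend on the sequence, on $a$, and on the radius $\delta$ fixed below, but not on $k$ or on the radii $s$ and $R$.

\subsection{Upper bound for $F_k^+$}
Let $r=d(x_k,\cdot\,)$. By (B3), and \eqref{epsreg} on balls of radius $r/2$, we can fix $\delta\le r_0$ such that $B_{2\delta}(z)\cap S=\{z\}$ and $r^2|F_k^\pm|\le\eta$ on the neck
\[
N_k=\{\lambda_k/\delta\le r\le\delta\}.
\]
Proposition \ref{prop:decay}, applied with both signs, gives
\begin{equation}\label{full}
|F_k|\le C\big(\lambda_k^2r^{-4}+1\big)\qquad\text{on }N_k.
\end{equation}
The hypotheses of the theorem give a better bound for the self-dual part.

\begin{lemma}\label{lem:limit}
We have $|F_k^+|\le C\lambda_k^2r^{-4}$ on $N_k$. Moreover, $\lambda_k^{-2}\rho_k(F_k^+)$ converges in $C^\infty_{loc}(M\setminus S)$ to a form $\omega_\infty$ that satisfies
\begin{equation}\label{zero}
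\int_{\partial B_s(z)}\la\omega_\infty\wedge a\ra=0\qquad\text{for all }a\in\ker D^+_{A_\infty}\text{ and }0<s<\delta.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
M'=M\setminus B_{\delta/4}(z),\qquad m_k=\lambda_k^2+\|F_k^+\|_{L^2(M')}.
\]
Since $A_\infty$ and all bubbles over $M'$ are ASD, (B3) shows that $m_k\to0$. We may thus apply \eqref{epsreg} to $F_k^+$ on balls of radius $\delta/2$ in $M'$, including those that meet $S$. This gives $|F_k^+|\le Cm_k$ on $\{r\ge\delta\}$. By Proposition \ref{prop:decay},
\begin{equation}\label{plus}
|F_k^+|\le C\big(\lambda_k^2r^{-4}+m_k\big)\qquad\text{on }\{r\ge\lambda_k/\delta\}.
\end{equation}

The forms $m_k^{-1}\rho_k(F_k^+)$ are therefore locally uniformly bounded on $M\setminus S$, and they are closed and coclosed for the connections $\rho_k(A_k)$. By (B1) and elliptic estimates, a subsequence converges in $C^\infty_{loc}(M\setminus S)$ to a self-dual form $\omega$ with $D_{A_\infty}\omega=0$. We may also assume that $\lambda_k^2/m_k\to c\in[0,1]$. From \eqref{plus} and bounded convergence,
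\begin{equation}\label{normal}
|\omega|\le C\big(c\,d(z,\cdot\,)^{-4}+1\big),\qquad c+\|\omega\|_{L^2(M')}=1.
\end{equation}
As $\omega$ is bounded near $S\setminus\{z\}$, these points contribute no boundary terms in Stokes's theorem. So for every $\beta\in\Omega^1(\g_{E_\infty})$ and $0<s<\delta$,
\begin{equation}\label{stokes}
\int_{M\setminus B_s(z)}\la\omega,D^+_{A_\infty}\beta\ra\,dV=-\int_{\partial B_s(z)}\la\omega\wedge\beta\ra .
\end{equation}

Suppose that $c=0$. Then $\omega$ is bounded near $z$ as well, and letting $s\to0$ shows that it is $L^2$-orthogonal to the image of $D^+_{A_\infty}$. This operator is onto, so $\omega=0$, contrary to \eqref{normal}. Hence $c>0$. It follows that $m_k\le C\lambda_k^2$, and \eqref{plus} gives the first assertion. The second holds with $\omega_\infty=\omega/c$, by \eqref{stokes} with $\beta=a$.
\end{proof}

\subsection{Completion of the proof}
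Fix $a\in\ker D^+_{A_\infty}$. Using the frame $e_\infty(z)$, regard
\[
\xi=\hat\rho\big(F^+_{A_b}(\infty)\big),\qquad\sigma=(D_{A_\infty}a)(z)=(D^-_{A_\infty}a)(z)
\]
as constant $\g$-valued ASD forms on $\R^4$, and define $\theta$ by \eqref{theta}. The frames $e_k$, $e_\infty$ and $e_b$ of \S\ref{sub:statement} determine meridian gauges for $A_k$ (in the chart $\exp_{x_k}$), for $A_\infty$ (in the chart $\exp_z$), and for $A_b$. Put
\[
J_k(r)=\lambda_k^{-2}\int_{S^3_r}\la F_k^+\wedge\theta\ra .
\]
Fix $0<s<\delta$, and fix $R>1/\delta$ so large that $B_R(0)$ contains the finite set in (B2). Parallel transport depends continuously on the connection and the initial frame. Hence the gauge for $A_k$ on $S^3_s$ converges under $\rho_k$ to that for $A_\infty$. In the same way, the gauge for $A_k$ on $S^3_{R\lambda_k}$ converges under $\rho'_k$ to that for $A_b$ on $S^3_R$.

\medskip
\noindent\textbf{Step 1: the neck.} Proposition \ref{prop:flux}, with the bounds from \eqref{full} and Lemma \ref{lem:limit}, gives
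\begin{equation}\label{neck}
|J_k(s)-J_k(R\lambda_k)|\le C\int_{R\lambda_k}^s\Big(r+\frac{\lambda_k^2}{r^3}\Big)dr\le C\big(s^2+R^{-2}\big).
\end{equation}

\medskip
\noindent\textbf{Step 2: the outer end.} Write $a=a_j\,dx^j$ in the radial gauge for $A_\infty$ at $z$, so that $\sigma_{ij}=\partial_ia_j(0)-\partial_ja_i(0)$. Let $\psi$ be a smooth section of $\g_{E_\infty}$ that equals $a_j(0)x^j+\frac12\partial_ia_j(0)x^ix^j$ near $z$. Since $D_{A_\infty}\psi=d\psi+O(|x|^2)$, Taylor's formula gives
\[
\tilde a:=a-D_{A_\infty}\psi=\theta+O(|x|^2).
\]
By Remark \ref{rmk:radial}, this also holds in the meridian gauge. We have $D^+_{A_\infty}\tilde a=-[F^+_{A_\infty},\psi]=0$, so \eqref{zero} applies to $\tilde a$. Since $|\omega_\infty|\le Cs^{-4}$ on $S^3_s$, we obtain
\begin{equation}\label{outer}
\lim_{k\to\infty}J_k(s)=\int_{S^3_s}\la\omega_\infty\wedge\theta\ra=\int_{S^3_s}\la\omega_\infty\wedge(\theta-\tilde a)\ra=O(s).
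\end{equation}

\medskip
\noindent\textbf{Step 3: the inner end.} The dilation $x=\lambda_ky$ pulls $\theta$ back to $\lambda_k^2\theta$, and the metrics $\lambda_k^{-2}\varphi_k^*g$ converge to the Euclidean one. So (B2) gives
\[
\lim_{k\to\infty}J_k(R\lambda_k)=\int_{S^3_R}\la F^+_{A_b}\wedge\theta\ra .
\]
In the radial gauge determined by $e_b(\infty)$, the smooth form $\iota^*(F^+_{A_b})$ takes the value $\xi$ at the origin, by the definition of $\hat\rho$. Therefore $F^+_{A_b}=\iota^*\xi+O(|y|^{-5})$ for large $|y|$. By Remark \ref{rmk:radial}, this also holds in the meridian gauge. On $S^3_R$ the map $\iota$ coincides with dilation by $R^{-2}$, so $\iota^*\xi$ and $R^{-4}\xi$ have the same restriction to this sphere. Thus
\begin{equation}\label{inner}
\begin{split}
\lim_{k\to\infty}J_k(R\lambda_k)&=R^{-4}\int_{S^3_R}\la\xi\wedge\theta\ra+O(R^{-1})\\
&=R^{-4}\int_{B_R(0)}\la\xi\wedge\sigma\ra+O(R^{-1})=-\frac{\pi^2}{2}\la\xi,\sigma\ra+O(R^{-1}).
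\end{split}
\end{equation}

\medskip
Together, \eqref{neck}, \eqref{outer} and \eqref{inner} give $|\la\xi,\sigma\ra|\le C(s+R^{-1})$. Letting $s\to0$ and $R\to\infty$, we conclude that $\la\xi,\sigma\ra=0$. \qed

\section{Discussion}

We close by comparing this argument with \cite[\S\S2-5]{WY}. There the curvature is decomposed into eigenforms of $*d$ on $S^3$, and the resulting system is estimated on long cylinders. A continuity argument gives the decay of the curvature, and a second use of the estimates isolates the leading terms. The neck gauge is then patched to the gauge on the rest of $M$, and the leading coefficient is identified with the curvature of the bubble.

Here the decay comes from one application of the maximum principle, with no choice of gauge. The expansion is replaced by Proposition \ref{prop:flux}: pairing with $\theta$ extracts the one coefficient that appears in the theorem, so the other modes never have to be separated or estimated. The only forms that we expand are $a$ and $F^+_{A_b}$, which are smooth and independent of $k$. No patching is needed, because the meridian gauge is built from the frames that define the attaching map.

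The expansion \cite[Theorem 1.5]{WY} contains pointwise information that our argument does not recover. We have also not revisited the applications on $S^4$ in \cite[\S\S6-7]{WY}, which require the ADHM construction and a further analysis of flat intermediate bubbles.

\begin{thebibliography}{Uhl82b}

\bibitem[BL81]{BL} J.-P. Bourguignon and H. B. Lawson, Jr., \emph{Stability and isolation phenomena for Yang-Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem[Gau26]{G} M. Gauvrit, \emph{Pohozaev identities and bubbling obstruction for Yang-Mills fields in conformal dimension}, arXiv:2604.21514 (2026).

\bibitem[GP97]{GP} D. Groisser and T. H. Parker, \emph{Sharp decay estimates for Yang-Mills fields}, Comm. Anal. Geom. \textbf{5} (1997), 439--474.

\bibitem[Rad93]{R} J. R\aa de, \emph{Decay estimates for Yang-Mills fields: two new proofs}, in: Global analysis in modern mathematics, Publish or Perish, Houston, 1993, 91--105.

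\bibitem[Tau88]{T} C. H. Taubes, \emph{A framework for Morse theory for the Yang-Mills functional}, Invent. Math. \textbf{94} (1988), 327--402.

\bibitem[Uhl82a]{U1} K. K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem[Uhl82b]{U2} K. K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. \textbf{83} (1982), 11--29.

\bibitem[WY26]{WY} A. Waldron and H. Yin, \emph{The Yang-Mills equation near instanton-anti-instanton configurations}, arXiv:2604.15200 (2026).

\bibitem[Weh05]{W} K. Wehrheim, \emph{Energy quantization and mean value inequalities for nonlinear boundary value problems}, J. Eur. Math. Soc. \textbf{7} (2005), 305--318. Numbering as in arXiv:math/0405484.

\bibitem[Yin23]{Y} H. Yin, \emph{On the blow-up of Yang-Mills fields in dimension four}, arXiv:2303.14015 (2023).

\end{thebibliography}

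\end{document}
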